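# Classical Limit of Three- and Higher-Point Functions from Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the classical limit of the tree-level Wick contractions of any number $n\ge3$ of long non-BPS operators from the $su(2)$ sectors of $\mathcal N=4$ Super-Yang-Mills theory. For each contraction graph the exponent is a dilogarithm functional, evaluated on the solution of integral equations of thermodynamic Bethe ansatz (TBA) type. For $n=3$ we also find the pre-exponential factor, including the case where all three operators are excited in the same $su(2)$. The results are proved, with error bounds, for generic bridge lengths and small but finite filling fractions. The derivation rests on a factorization formula for the hexagon with three excited sides.

## I. Introduction

The integrability of planar $\mathcal N=4$ Super-Yang-Mills (SYM) theory [1] turns tree-level correlators of single-trace operators into overlaps of spin-chain states [2]. When the length $L$ of the traces and the number of magnons grow together, the operators describe classical strings. The overlaps are then expected to behave as $\exp(LF_0+F_1+\dots)$.

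For three operators the exponent $F_0$ is known. Following Gromov, Sever and Vieira [3], Kostov [4] expressed it through contour integrals of dilogarithms when two operators are excited in one $su(2)$ factor of $so(4)$ and the third in the other (type I-I-II). Bettelheim and Kostov [5] found the term $F_1$ of the scalar products that enter this case, and Ref. [6] extended the exponent to the asymptotic correlator at finite coupling. When all three operators are excited in the same factor (type I-I-I), $F_0$ was obtained by Kazama, Komatsu and Nishimura [7] from the Landau-Lifshitz model, and by Fabri and Lefundes [8] from the hexagon formalism [9]. For $n\ge4$ there are finite-length formulas [10,11]. Their classical limit has been studied when only two operators are heavy [10], and for BPS operators at strong coupling, where it is governed by TBA equations [12,13].

In this note we obtain the exponent for any number of heavy non-BPS operators, eq. (29), and the pre-exponential factor of the three-point function of type I-I-I, eq. (32). To our knowledge both are new. We work in a domain where the contours are unambiguous and the errors can be bounded. In this domain the argument also proves the three-point exponents of [4,7,8], which were derived by semiclassical reasoning.

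## II. $n$-point functions of trace operators in $\mathcal N=4$ SYM

The scalars $Z,X,\bar Z,\bar X$ form a bidoublet of $su(2)\times su(2)$, and their propagator is a product of two singlet pairings [14]. Apart from the norms of the operators and from space-time and combinatorial factors, a contraction graph therefore contributes a product of two amplitudes of the same form. We study one of them, denoted by $\mathscr C$.

In the chosen $su(2)$ factor, the operator $\mathcal O_j$ $(j=1,\dots,n)$ is the state
$$
|\Psi_j\rangle=e^{z_jS^-}\prod_{u\in\mathbf u_j}B(u)\,|\!\uparrow\cdots\uparrow\rangle \tag{1}
$$
of a chain of length $L_j$. Here $B(u)$ is the upper right element of $\prod_{s=1}^{L_j}(u+\epsilon\,\vec S_s\cdot\vec\sigma)/(u-\epsilon/2)$. Rapidities are measured in units of a large length $L$, so that $\epsilon=i/L$. The polarizations $z_j$ are distinct, and $z_{jk}=z_j-z_k$. The set $\mathbf u_j$ has $N_j\ge0$ distinct elements, and $N=\sum_jN_j$. We put
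$$
\xi(u)=\frac{u+\epsilon/2}{u-\epsilon/2},\qquad f(u,v)=1+\frac{\epsilon}{u-v},\qquad G_j(x)=\sum_{u\in\mathbf u_j}\frac{\epsilon}{x-u}. \tag{2}
$$
A set in the argument of a function means the product over its elements. The Bethe equations say that, for every partition $\mathbf u_j=\alpha\cup\bar\alpha$,
$$
f(\alpha,\bar\alpha)=\xi^{L_j}(\alpha)\,f(\bar\alpha,\alpha). \tag{3}
$$

The edges of a contraction graph are bundles of parallel propagators, called bridges. Along a bridge the sites of two chains are paired in opposite order by the antisymmetric form with $(\downarrow,\uparrow)=1$. Without magnons, $\mathscr C$ reduces to $\mathscr C^{\rm BPS}$, the product of $z_{jk}^{\ell}$ over the bridges, where $\ell$ is the bridge length.

We assume that every face is a triangle with three different operators at its vertices. The genus is arbitrary. Bridges of length zero are allowed, so this covers all connected planar graphs with $n\ge3$ and no self-contractions. Indeed, a larger face has a diagonal joining different operators unless its corners alternate between two operators, which is impossible on the sphere.

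Let $e_1,\dots,e_d$ be the bridges of $\mathcal O_j$ in the order of its sites, with $e_{d+1}=e_1$. The bridge $e_a$ has length $\ell_a$ and leads to the operator $k_a$, and we set $m_a=\ell_1+\dots+\ell_a$. The *corner* $a$ of $\mathcal O_j$ lies between $e_a$ and $e_{a+1}$. The other two corners of the same triangle are $a'$, at the far end of $e_a$, and $a''$, at the far end of $e_{a+1}$. Thus $(a')'=a''$ and $(a'')'=a$. Each corner carries a weight $\mu_a$, with partial sums $\sigma_a$:
$$
\mu_a(x)=\xi(x)^{m_a}\Big(\frac1{z_{jk_a}}-\frac1{z_{jk_{a+1}}}\Big),\qquad \sigma_a=\mu_1+\dots+\mu_a . \tag{4}
$$

The *classical limit* is $L\to\infty$ with the $z_j$ fixed and the ratios $\ell_a/L$ convergent. We make three assumptions.

**(A)** There are finitely many disjoint closed discs of fixed radius $3\delta$, none containing the origin, each assigned to one operator. Every root of $\mathcal O_j$ lies within $\delta$ of the center of one of its discs. The union of the discs of $\mathcal O_j$ is $D_j$, and its anticlockwise boundary is $\mathcal C_j$.

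**(B)** The limits of the functions $\sigma_a$ of $\mathcal O_j$ have no zeros in $D_j$.

**(C)** The filling fraction $\rho=N/L$ is at most $\rho_0$, a positive constant that depends on the above data but not on $L$.

Macroscopic Bethe strings [15] have size $O(\sqrt\rho)$ and sit at the points $x=L_j/(2\pi kL)$, with $k$ a nonzero integer. They satisfy (A) and (B) for small $\rho$ and generic lengths. As in the works cited above, we take the Bethe roots as given. Nothing else about their distribution is used, and all estimates are uniform in the roots.

The symbol $\oint$ includes the measure $dx/2\pi i$. A function $h$ on $\mathcal C_j$ splits as $h_{\rm in}+h_{\rm out}$, where $h_{\rm in}$ is holomorphic inside $\mathcal C_j$ and
$$
h_{\rm out}(x)=\oint_{\mathcal C_j}\frac{h(y)}{x-y},\qquad x\notin D_j . \tag{5}
$$

## III. The hexagon determinant

*1. The sum over partitions.*

We use three standard identities [2,3,14,16]. First, a Bethe vector splits over the segments of its chain as
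$$
B(\mathbf u)|\!\uparrow\rangle=\sum_{\beta_1\cup\dots\cup\beta_d=\mathbf u}\ \prod_a\xi^{m_{a-1}}(\beta_a)\prod_{a<b}f(\beta_a,\beta_b)\ \bigotimes_aB(\beta_a)|\!\uparrow^{\ell_a}\rangle . \tag{6}
$$
Second, $B(u)$ and $S^-$ change sign when they are moved from one side of a bridge to the other. Third, a bridge is then a partial domain-wall partition function,
$$
\langle\downarrow^\ell\!|e^{zS^-}B(\beta)|\!\uparrow^\ell\rangle=z^{\ell-|\beta|}\sum_{\beta^-\cup\beta^+=\beta}(-1)^{|\beta^-|}\,\xi^\ell(\beta^+)\,f(\beta^-,\beta^+). \tag{7}
$$

Hence $\mathscr C/\mathscr C^{\rm BPS}$ is a sum over assignments of each root of $\mathcal O_j$ to the beginning $(-)$ or the end $(+)$ of one of its bridges $e_a$. The corresponding weights are $-\xi^{m_{a-1}}/z_{jk_a}$ and $\xi^{m_a}/z_{jk_a}$. Two roots of one operator at different positions contribute $f$, with the earlier root as first argument. A root $v$ at the beginning of a bridge and a root $u$ of the neighboring operator, at its end of the same bridge, contribute $f(v,u)$.

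By (3), the roots at the beginning of $e_1$ can be moved to the last position, at the cost of a factor $\xi^{L_j}$ each. Every corner then consists of two adjacent positions, with total weight $\mu_a$. If $\alpha_a$ is the set of roots at corner $a$,
$$
\frac{\mathscr C}{\mathscr C^{\rm BPS}}=\sum_{\{\alpha_a\}}\prod_a\mu_a(\alpha_a)\prod_{a<b}f(\alpha_a,\alpha_b)\prod_{\rm triangles}H(\alpha_a,\alpha_{a'},\alpha_{a''}). \tag{8}
$$
Here and below, $a<b$ refers to corners of the same operator. For a triangle with polarizations $z_1,z_2,z_3$ at $a,a',a''$, the hexagon is
$$
H(\mathbf u,\mathbf v,\mathbf w)=\sum_{\mathbf u^\pm,\mathbf v^\pm,\mathbf w^\pm}\ \prod_{\rm cyclic}(t^+_{\mathbf u})^{|\mathbf u^+|}(t^-_{\mathbf u})^{|\mathbf u^-|}\,f(\mathbf u^+,\mathbf u^-)\,f(\mathbf v^-,\mathbf u^+). \tag{9}
$$
The sum splits each set in two, and $t^+_{\mathbf u}=z_{13}/z_{23}$, $t^-_{\mathbf u}=z_{21}/z_{23}$, together with their cyclic images. Note that $t^+_{\mathbf u}+t^-_{\mathbf u}=1$ and $t^+_{\mathbf u}t^-_{\mathbf v}=1$.

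We will often use the fact that a symmetric function with at most simple poles at coinciding arguments is regular there.

*2. Factorization property of the hexagon.*

Let $c(x,y)=\epsilon/(x-y+\epsilon)$, and let $c_{\mathbf{uv}}$ be the matrix $c(u_k,v_l)$.

• *Factorization formula:*
$$
\begin{aligned}
H(\mathbf u,\mathbf v,\mathbf w)&=f(\mathbf v,\mathbf u)\,f(\mathbf w,\mathbf v)\,f(\mathbf u,\mathbf w)\;R,\\
R&=\det\big(1-c_{\mathbf{uu}}^{-1}c_{\mathbf{uw}}\,c_{\mathbf{ww}}^{-1}c_{\mathbf{wv}}\,c_{\mathbf{vv}}^{-1}c_{\mathbf{vu}}\big).
\end{aligned}\tag{10}
$$

*Proof.* Both sides are cyclically symmetric and equal 1 for empty sets. We use induction on the total number of roots and compare the two sides as rational functions of $u_1$. A hat denotes the removal of the first root of a set.

At $u_1\to\infty$, $H$ tends to $H(\hat{\mathbf u},\mathbf v,\mathbf w)$. By symmetry in $\mathbf u$, its only poles are simple poles at the points of $\mathbf v$ and $\mathbf w$. The pole at $u_1=v_1=x$ comes from the terms with $u_1\in\mathbf u^+$ and $v_1\in\mathbf v^-$:
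$$
H\simeq\frac{\epsilon}{v_1-u_1}\,f(x,\hat{\mathbf u})\,f(\hat{\mathbf v},x)\,H(\hat{\mathbf u},\hat{\mathbf v},\mathbf w). \tag{11}
$$
This is the tree-level decoupling condition of [9].

On the other side,
$$
R=\frac{\det\mathcal M}{\det c_{\mathbf{uu}}\det c_{\mathbf{vv}}\det c_{\mathbf{ww}}},\qquad
\mathcal M=\begin{pmatrix}c_{\mathbf{uu}}&0&-c_{\mathbf{uw}}\\ c_{\mathbf{vu}}&c_{\mathbf{vv}}&0\\ 0&c_{\mathbf{wv}}&c_{\mathbf{ww}}\end{pmatrix},
$$
and Cauchy's formula gives $1/\det c_{\mathbf{uu}}=\prod_{k\ne l}f(u_k,u_l)$. This factor cancels the poles of $\det\mathcal M$ at $u_k-u_l=\pm\epsilon$. Its double poles at $u_k=u_l$ are cancelled in turn, because $\det\mathcal M$ is symmetric and vanishes there. The other poles of $\det\mathcal M$ are cancelled by the prefactor in (10). At $u_1\to\infty$ the root $u_1$ drops out.

At $u_1=v_1=x$, eliminate the rows and columns $u_1,v_1$ of $\mathcal M$, whose $2\times2$ block has determinant 1. What remains has the same form as $\mathcal M$, with each $c(p,q)$ replaced by
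$$
c(p,q)-c(p,x)\,c(x,q)=\frac{c(p,q)}{f(p,x)\,f(x,q)} . \tag{12}
$$
The same replacement occurs in $c_{\mathbf{uu}}$ and $c_{\mathbf{vv}}$, but not in $c_{\mathbf{ww}}$. Therefore $R$ becomes $R(\hat{\mathbf u},\hat{\mathbf v},\mathbf w)/[f(\mathbf w,x)f(x,\mathbf w)]$, and the r.h.s. of (10) obeys (11). The poles at $\mathbf w$ follow by cyclic symmetry. ∎

Iterating (12) gives
$$
c_{x\mathbf u}\,c_{\mathbf{uu}}^{-1}\,c_{\mathbf uy}=c(x,y)\Big[1-\frac1{f(x,\mathbf u)f(\mathbf u,y)}\Big].
$$
We also have $c(v,u)=\epsilon^{-1}\oint c(v,x+\epsilon)\,c(x,u)$, on a contour that encloses $u$ and not $v$. Inserting this in the three off-diagonal factors of $R$ yields a Fredholm determinant,
$$
R=\det(1-K_{\mathbf u}K_{\mathbf w}K_{\mathbf v}),\qquad K_{\mathbf u}(x,y)=\frac{1-f(y,\mathbf u)/f(x,\mathbf u)}{x-y}. \tag{13}
$$
The first argument of each kernel runs over the contour of its own operator. The second runs over the contour of the next kernel in cyclic order.

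Equation (8) now reads
$$
\frac{\mathscr C}{\mathscr C^{\rm BPS}}=\mathscr A\;\Big\langle\prod_{\rm triangles}R\Big\rangle, \tag{14}
$$
$$
\mathscr A=\sum_{\{\alpha_a\}}\prod_a\mu_a(\alpha_a)\,f(\alpha_{a'},\alpha_a)\prod_{a<b}f(\alpha_a,\alpha_b). \tag{15}
$$
The brackets denote the normalized average with the complex weights in (15). The functional $\mathscr A$ makes sense off shell, which will allow us to add the roots one at a time.

*3. Properties of the functional $\mathscr A$.*

Since the weights are complex, we must first show that $\mathscr A$ does not vanish. We treat the more general sum
$$
\mathscr A=\sum_{a_1,\dots,a_N}\prod_k\mu_{a_k}(u_k)\prod_{k<l}\big[1+\epsilon J_{a_ka_l}(u_k,u_l)\big], \tag{16}
$$
where $a_k$ runs over the corners of the operator that owns $u_k$, and $J_{ab}(x,y)=J_{ba}(y,x)$. In (15), $(x-y)J_{ab}$ equals $0$ or $\pm1$.

• *Absence of zeros:* Suppose that, on the discs of radius $2\delta$, the $\mu_a$ and $(x-y)J_{ab}$ are holomorphic and
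$$
\sigma=\sum_a\mu_a\ne0,\qquad \sum_a|\mu_a|\le M|\sigma|,\qquad |(x-y)J_{ab}|\le\lambda .
$$
If $\rho\le\delta/(40\lambda M^2)$, then $\mathscr A=e^\theta\prod_k\sigma(u_k)$ with $|\theta|\le N$. The function $\theta$ is holomorphic in any parameter on which $\mu$ and $J$ depend holomorphically.

*Proof.* For a subset $S$ of the roots, let $A(S)$ be the sum (16) restricted to $S$ and divided by $\sigma(S)$. It is holomorphic in the roots, by symmetry. Expanding the product over pairs writes $A(S)$ as a sum over set partitions of $S$ of products of connected parts $\kappa$, with $\kappa=1$ for a single root. Each $\kappa$ is a polynomial in the $A$'s, so it is holomorphic too.

Put $\eta_{kl}=\lambda/(L|u_k-u_l|)$ and $s=|S|$. Every connected graph contains a spanning tree $T$, so
$$
|\kappa(S)|\le M^s\prod_{k<l}(1+\eta_{kl})\sum_T\prod_{kl\in T}\eta_{kl}.
$$
This bound is poor when roots are close. However, $\log|\kappa|$ is subharmonic in each root. It is therefore at most its mean when each root is displaced independently and uniformly within a disc of radius $\delta$.

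The mean of $\eta_{kl}$ over $u_k$ is at most $\eta=2\lambda/(\delta L)$, wherever $u_l$ is. We use $\log(1+\eta_{kl})\le\eta_{kl}$ for the product and Jensen's inequality for the sum over the $s^{s-2}$ trees. Averaging each tree leaf by leaf gives
$$
|\kappa(S)|\le M^s\,s^{s-2}\,\big(\eta\,e^{N\eta/2}\big)^{s-1}. \tag{17}
$$

The rest is the usual induction for polymer gases [17]. We claim that $|A(S)/A(S\setminus u)-1|\le\frac12$ for $u\in S$. We have
$$
A(S)=A(S\setminus u)+\sum_{u\in S'\subset S,\ |S'|\ge2}\kappa(S')\,A(S\setminus S').
$$
The claim for smaller sets gives $|A(S\setminus S')/A(S\setminus u)|\le2^{|S'|-1}$. Since $s^{s-2}/(s-1)!\le e^{s-1}$ and $N\eta\le1/(20M^2)$,
$$
\Big|\frac{A(S)}{A(S\setminus u)}-1\Big|\le M\sum_{r\ge1}\big(2eMN\eta\,e^{N\eta/2}\big)^r<\tfrac12 .
$$
Finally, $\theta$ is the sum of the principal logarithms of $N$ such ratios. ∎

Now let $\varphi_a$ be holomorphic on the same discs, with supremum $\|\varphi\|$, and put $\hat\varphi=\epsilon\sum_a\sum_{u\in\alpha_a}\varphi_a(u)$. For $|t|\,\|\varphi\|\le1/(4M)$, the weights $\mu_ae^{t\varphi_a}$ satisfy the hypotheses with $2M$ in place of $M$. For small $\rho_0$, the logarithm of $\langle e^{t\hat\varphi/\epsilon}\rangle$ is thus holomorphic in $t$ and of order $N$. Cauchy's estimates give, for $\|\varphi\|\le L/(8M)$,
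$$
\log\langle e^{\hat\varphi}\rangle=\langle\hat\varphi\rangle+O(\|\varphi\|^2/L),\qquad \langle\hat\varphi\rangle=O(\rho\|\varphi\|). \tag{18}
$$

Define the mean resolvent of a corner,
$$
\bar g_a(x)=\Big\langle\sum_{u\in\alpha_a}\frac{\epsilon}{x-u}\Big\rangle .
$$
At distance at least $5\delta/2$ from all centers it is $O(\rho)$. For $s$ points $x_r$ in this region, with $s$ at most a small multiple of $L$, eq. (18) gives
$$
\Big\langle\prod_{r=1}^sf(x_r,\alpha_{a_r})^{\pm1}\Big\rangle=\exp\Big[\sum_r\pm\bar g_{a_r}(x_r)+O(s^2/L)\Big]. \tag{19}
$$
The same holds with $f(\alpha_a,x)$ in place of $f(x,\alpha_a)^{-1}$.

## IV. Classical limit of the sum over partitions

*1. Classical limit of $\mathscr A$.*

For each operator introduce functions $\gamma_1,\dots,\gamma_{d-1}$, holomorphic outside $D_j$ and vanishing at infinity. Set $\gamma_0=0$, $\gamma_d=G_j$ and $g_a=\gamma_a-\gamma_{a-1}$. On $\mathcal C_j$ define
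$$
X_a=\mu_a\,e^{g_{a''}-g_{a'}-\gamma_a-\gamma_{a-1}},\qquad U_a=X_1+\dots+X_a,\qquad Y_a=\frac{U_a}{X_{a+1}} . \tag{20}
$$
The integral equations are
$$
\gamma_a(x)=\oint_{\mathcal C_j}\frac{\log\big(1+Y_a(y)\big)}{x-y},\qquad a=1,\dots,d-1, \tag{21}
$$
and the associated functional is
$$
F=\sum_j\oint_{\mathcal C_j}\Big\{G_j\log U_d-\sum_{a=1}^{d-1}\big[\mathrm{Li}_2(-Y_a)+\gamma_{a+1}\log(1+Y_a)\big]+\sum_{a=1}^dg_a\,g_{a'}\Big\}. \tag{22}
$$
At $G=\gamma=0$ we have $Y_a=\sigma_a/\mu_{a+1}$, which omits the values $0$, $-1$ and $\infty$ in the discs, by (B). There we choose any holomorphic branches of the logarithms and dilogarithms that satisfy $d\,\mathrm{Li}_2(-Y)=-\log(1+Y)\,d\log Y$. We then extend them by continuity.

• *Classical limit:* Eqs. (21) have a unique small solution, which is holomorphic in the $G_j$. For this solution,
$$
\bar g_a=g_a+O(1/L),\qquad \mathscr A=\exp\big[F/\epsilon+O(1)\big].
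$$

*Proof.* We use a Hölder norm on the contours, in which the projection (5) is bounded. The estimates of Section III hold in a fixed neighborhood of the contours, hence in this norm.

(a) *Solvability.* Put $\omega_a=\gamma_a+\log U_a$ and $\nu_a=\log\mu_a+g_{a''}-g_{a'}$. The $\nu_a$ are holomorphic inside $\mathcal C_j$. By (20), $\omega_1=\nu_1$ and
$$
\log(1+Y_a)=\gamma_a+\omega_{a+1}-\nu_{a+1},\qquad \log Y_a=\gamma_{a+1}+\omega_a-\nu_{a+1}. \tag{23}
$$
Thus (21) is equivalent to $(\omega_a)_{\rm out}=0$ for all $a$.

To first order in the $\gamma$'s, and up to terms holomorphic inside,
$$
\sigma_a\omega_a=\sum_{b<a}(\sigma_b\gamma_{b+1}-\sigma_{b+1}\gamma_b).
$$
The map $h\mapsto(\sigma_bh)_{\rm out}$ has the bounded inverse $h\mapsto(h/\sigma_b)_{\rm out}$. The linearized system is therefore solved successively for $\gamma_{d-1},\dots,\gamma_1$. The inverse function theorem now gives a unique small solution. It also shows that a small approximate solution, with error $O(1/L)$, is within $O(1/L)$ of the exact one.

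(b) *Loop equations.* For $1\le a\le d$ consider
$$
W_a(x)=\sum_{b\le a}\mu_b(x)\Big\langle f(\alpha_{b'},x)\,f(x,\alpha_{b''})\prod_{c<b}f(\alpha_c,x)\prod_{b<c\le a}f(x,\alpha_c)\Big\rangle . \tag{24}
$$
Fix the union $\beta=\alpha_1\cup\dots\cup\alpha_a$ and the sets at all other corners. The later corners of $\mathcal O_j$ interact with $\beta$ only as a whole. Up to a factor independent of $x$, the remaining sum is symmetric in $\beta\cup\{x\}$. Hence $W_a$ has no poles in $D_j$. This is an equation of Nekrasov type [18].

Let $\bar\gamma_a=\bar g_1+\dots+\bar g_a$, and let $\bar U_a$ be given by (20) with the barred functions. By (19), $W_a=e^{\bar\gamma_a}\bar U_a+O(1/L)$ on $\mathcal C_j$. In particular $W_a/\sigma_a$ is close to 1 on $\mathcal C_j$, and so in all of $D_j$. Then $\log W_a$ is holomorphic inside, which gives $(\bar\gamma_a+\log\bar U_a)_{\rm out}=O(1/L)$. By (a), $\bar\gamma_a=\gamma_a+O(1/L)$. By the maximum principle, $W_d=e^{\omega_d}\,[1+O(1/L)]$ in $D_j$.

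(c) *Variation of $F$.* Vary the $G_j$, keeping (21) satisfied. The integral of a product of two "in" functions, or of two "out" functions, vanishes. Therefore (23) gives
$$
-\delta\oint\big[\mathrm{Li}_2(-Y_a)+\gamma_{a+1}\log(1+Y_a)\big]=\oint\big[\gamma_a\,\delta\omega_a-\gamma_{a+1}\,\delta\omega_{a+1}+g_{a+1}\,\delta\nu_{a+1}\big].
$$
The sum over $a$ telescopes. Adding the variation of $\oint G_j\log U_d=\oint G_j\,\omega_d$, we obtain
$$
\oint\omega_d\,\delta G_j+\sum_a\oint g_a\,(\delta g_{a''}-\delta g_{a'}).
$$
Moving the contour from one operator to the other shows that, summed over all corners, $\sum\oint g_a\,\delta g_{a''}=-\sum\oint g_{a'}\,\delta g_a$. The second sum therefore cancels the variation of the last term of (22), and
$$
\delta F=\sum_j\oint_{\mathcal C_j}\omega_d\,\delta G_j . \tag{25}
$$

(d) *Adding the roots.* A new root $u$ of $\mathcal O_j$ multiplies $\mathscr A$ by exactly $W_d(u)$. It changes $G_j$ by $\epsilon/(x-u)$, so by (25) it changes $F/\epsilon$ by $\omega_d(u)+O(1/L)$. Without roots, $\mathscr A=1$ and $F=0$. After $N$ steps the accumulated error is $O(N/L)$. ∎

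*2. The next order for two corners.*

The following expansion is due to Bettelheim and Kostov [5]. We include a short proof because we need the error bound and the exact argument of the dilogarithm.

• *Subleading term:* Let $E$ be holomorphic on $D_j$, with $E$ and $1+E$ uniformly bounded away from zero and infinity. Put $Q=E(x)f(x,\mathbf u_j)$ and $\Lambda=\log(1+Q)$. Then
$$
\sum_{\alpha\cup\bar\alpha=\mathbf u_j}E(\alpha)\,f(\alpha,\bar\alpha)=\exp\Big\{-\oint_{\mathcal C_j}\Big[\frac1\epsilon\,\mathrm{Li}_2(-Q)+\frac12\Lambda\,\partial\Lambda_{\rm out}\Big]+O(1/L)\Big\}. \tag{26}
$$

*Proof.* A new root $x$ multiplies the sum by
$$
W(x)=\langle f(\alpha,x)\rangle+Q(x)\,\langle1/f(x,\alpha)\rangle .
$$
As in (b), $\log W$ is holomorphic inside, and the mean resolvent of $\alpha$ is $\bar g=\Lambda_{\rm out}+O(1/L)$.

The two averages have the form (18), with test functions that differ by $\epsilon/(x-u)^2+O(L^{-3})$. The remainder in (18) is holomorphic in $\varphi$. By Cauchy's estimate it changes only by $O(L^{-2})$ between the two. Hence
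$$
W=\langle f(\alpha,x)\rangle\,\big[1+Q-\epsilon\,Q\,\partial\bar g+O(L^{-2})\big].
$$
The logarithm of the first factor is an "out" function. With $r=Q/(1+Q)$ we get
$$
\log W=\big(\Lambda-\epsilon\,r\,\partial\Lambda_{\rm out}\big)_{\rm in}+O(L^{-2}). \tag{27}
$$

On the r.h.s. of (26), a new root $u$ shifts $\log Q$ by $\epsilon/(x-u)-\epsilon^2/[2(x-u)^2]+O(L^{-3})$. Since $\partial r-\partial\Lambda=-r\,\partial\Lambda$, the first term of the exponent changes by $(\Lambda-\frac\epsilon2r\,\partial\Lambda)_{\rm in}$. The second changes by $-\frac\epsilon2\big(r\,\partial(\Lambda_{\rm out}-\Lambda_{\rm in})\big)_{\rm in}$. Both are evaluated at $u$, with error $O(L^{-2})$. Their sum is (27), and $N$ steps give (26). ∎

*3. Classical limit of the hexagon determinants.*

With the contours arranged as in (13), define
$$
\mathcal R[g_a,g_{a'},g_{a''}]=\det(1-\mathcal K_a\mathcal K_{a''}\mathcal K_{a'}),\qquad \mathcal K_a(x,y)=\frac{1-e^{g_a(y)-g_a(x)}}{x-y}. \tag{28}
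$$
The kernels are $O(\rho)$, so $\mathcal R=1+O(\rho^3)$.

• *Average of the determinants:* $\big\langle\prod R\big\rangle=\prod\mathcal R+O(1/L)$.

*Proof.* The term of order $s$ in the Fredholm series of (13) is $(-1)^s/s!^3$ times a $3s$-fold integral of a product of three $s\times s$ determinants, one for each kernel. It vanishes for $s>N$, so we may cut the series at $s=\rho_0L$.

Each determinant expands into at most $4^s$ terms. A term is a product of two minors of $1/(x-y)$ and at most $2s$ factors $f^{\pm1}$. The contours are disjoint, so Hadamard's inequality bounds the product of the minors by $C^ss^{s/2}$, with $C$ a constant.

Now multiply the series of all the triangles and consider a term of total order $s_{\rm tot}$. By (19) and $\bar g_a=g_a+O(1/L)$, the average of its factors $f^{\pm1}$ differs from the corresponding factor in (28) by at most $C^{s_{\rm tot}}s_{\rm tot}^2/L$. The series $\sum_sC^ss^{3s/2}/s!^3$ converges for every $C$, so the total error is $O(1/L)$. The same bound shows that the omitted tail of (28) is negligible. ∎

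## V. Classical limit of the correlation functions

*1. Any number of operators.*

Combining (14) with Sections IV.1 and IV.3, we obtain the following.

• *The $n$-point function:* Under (A)–(C), the amplitude $\mathscr C$ does not vanish for large $L$, and
$$
\boxed{\ \frac{\mathscr C}{\mathscr C^{\rm BPS}}=\exp\big[-iL\,F+O(1)\big]\ } \tag{29}
$$
where $F$ is the functional (22), evaluated on the small solution of (21).

The roots enter only through the resolvents $G_j$. The polarizations enter (21) only through the cross-ratios in
$$
\frac{\mu_{a+1}}{\mu_a}=\xi^{\ell_{a+1}}\,\frac{z_{jk_a}\,z_{k_{a+1}k_{a+2}}}{z_{jk_{a+2}}\,z_{k_ak_{a+1}}}.
$$
A planar graph gives $5n-12$ equations, for instance eight for the tetrahedron. They resemble the strong-coupling equations of [12,13], but they are posed around the Bethe roots of the physical magnons.

*2. The structure constant.*

For $n=3$, order the bridges of $\mathcal O_j$ so that $k_1=j-1$ and $k_2=j+1$, with indices modulo 3. Let $\ell_{jk}$ be the bridge lengths. The three first corners form one triangle and the three second corners form the other. Condition (B) means that $\xi^{\ell_{j,j+1}}$ stays away from 1 on $D_j$.

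The unknown functions now cancel in $Y_1$:
$$
Y_1=-e^{i(p_j+p_{j+1}-p_{j-1})},\qquad ip_j=G_j-\tfrac12L_j\log\xi ,
$$
where $p_j$ is the quasi-momentum. Equation (21) is thus solved by a single integration.

To reach the next order, let $\alpha_j$ and $\bar\alpha_j$ be the sets at the two corners of $\mathcal O_j$. In (15) substitute
$$
f(\bar\alpha_{j+1},\bar\alpha_j)=\frac{f(\mathbf u_{j+1},\mathbf u_j)\,f(\alpha_{j+1},\alpha_j)}{f(\alpha_{j+1},\mathbf u_j)\,f(\mathbf u_{j+1},\alpha_j)},
$$
and use $\xi^{L_j}(\mathbf u_j)=1$, which follows from (3). This gives, exactly,
$$
\mathscr A=\mathcal P\sum_{\{\alpha_j\}}\prod_jE_j(\alpha_j)\,f(\alpha_j,\bar\alpha_j)\,\Delta(\alpha_j,\alpha_{j+1}), \tag{30}
$$
where
$$
\mathcal P=\prod_j\Big(\frac{z_{j+1,j-1}}{z_{j,j+1}\,z_{j,j-1}}\Big)^{N_j}f(\mathbf u_{j+1},\mathbf u_j),\qquad \Delta(u,v)=1-\frac{\epsilon^2}{(u-v)^2},
$$
$$
E_j(x)=-\frac{\xi(x)^{-\ell_{j,j+1}}}{f(x,\mathbf u_{j-1})\,f(\mathbf u_{j+1},x)}.
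$$
We define $q_j$ and $g_j$ by
$$
e^{iq_j}=-E_j(x)\,f(x,\mathbf u_j),\qquad g_j(x)=\oint_{\mathcal C_j}\frac{\log\big(1-e^{iq_j(y)}\big)}{x-y}. \tag{31}
$$
Then $q_j=p_j+p_{j+1}-p_{j-1}+O(1/L)$. Up to $O(1/L)$, the functions $g_j$ and $G_j-g_j$ are the resolvents of the two corners of $\mathcal O_j$.

Replace $\Delta$ by $1-t\epsilon^2/(u-v)^2$. The roots $u$ and $v$ lie in different discs, so the result of Section III.3 applies for all $|t|\le L$. The logarithm of the sum therefore has second $t$-derivative $O(N/L^2)$ for $|t|\le1$.

At $t=0$ the sum is a product of three sums (26). In particular the sets $\alpha_j$ are independent there, and the first derivative of the logarithm is
$$
-\sum_j\oint_{\mathcal C_j}\oint_{\mathcal C_{j+1}}\frac{g_j(x)\,g_{j+1}(y)}{(x-y)^2}+O(1/L).
$$
The double integral is symmetric in the two operators. Performing one integration in each order, and including the determinants (28), we arrive at the following.

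• *The structure constant:* Under (A)–(C),
$$
\boxed{\begin{aligned}
\frac{\mathscr C}{\mathscr C^{\rm BPS}}=\ &\mathcal P\,\exp\Big[L\sum_j\int_{\mathcal C_j}\frac{dx}{2\pi}\,\mathrm{Li}_2\big(e^{iq_j}\big)\Big]\\
&\times\exp\Big[\frac12\sum_j\int_{\mathcal C_j}\frac{dx}{2\pi i}\,\log\big(1-e^{iq_j}\big)\,\partial\big(g_{j+1}+g_{j-1}-g_j\big)\Big]\\
&\times\mathcal R[g_1,g_3,g_2]\ \,\mathcal R[G_1-g_1,\,G_2-g_2,\,G_3-g_3]\ \big[1+O(1/L)\big].
\end{aligned}}\tag{32}
$$

The first line contains the known exponent [7,8]. If one of the sets $\mathbf u_j$ is empty, both determinants equal 1. The two $su(2)$ factors then give the dilogarithm integrals of [4] and the correction of [5]. For this comparison, note that (3) allows $q_j$ to be traded for $p_j+p_{j-1}-p_{j+1}$, up to an elementary factor.

If all three operators are excited, the determinants contribute a three-body term with no analogue in the scalar product. To lowest order,
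$$
\mathcal R[g_1,g_2,g_3]=1-\oint_{\mathcal C_1}\oint_{\mathcal C_2}\oint_{\mathcal C_3}\frac{g_1(u)\,g_2(v)\,g_3(w)}{(v-u)(w-v)(u-w)}+O(\rho^4). \tag{33}
$$
The factorization into three independent sums found in [8] thus holds for the exponent, while the prefactor couples the three operators.

To normalize the correlators, one divides by the norms of the operators. These are given by Gaudin determinants, whose classical limit is discussed in [3,4] and is not reconsidered here. They cancel when (29) or (32) is divided by the correlators in which one operator at a time is excited.

Our proof is restricted to tree level and to filling fractions that are small compared with the bridge lengths. In particular it does not reach the special kinematics of [2,4], where one bridge has exactly as many propagators as one of the operators has magnons. At larger filling the singularities of the dilogarithms can obstruct the contours, and other solutions of (21) may dominate. For $n\ge4$ we have treated each graph separately. The sum over bridge lengths and the $O(1)$ term in (29) remain to be computed.
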